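\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cD}{\mathcal D}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Special metrics on BTP manifolds]{Pluriclosed and balanced metrics on manifolds with Bismut parallel torsion}
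\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact complex manifold carrying a Hermitian metric whose Bismut connection has parallel torsion. We determine, in every dimension, when $M$ admits a pluriclosed, a balanced or a strongly Gauduchon metric. A pluriclosed metric exists if and only if a Bismut K\"ahler-like metric exists, and this is decided by a Cartan matrix condition on the torsion at one point. A strongly Gauduchon metric exists if and only if a balanced metric exists, and this is decided by the parallel vector fields. The second result corrects a conjecture of Zhao and Zheng, which fails in every dimension $n\geq 3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

A recurring problem in non-K\"ahler geometry is to find out which special Hermitian metrics a compact complex manifold $M^n$ supports, and which kinds can coexist. A metric with K\"ahler form $\omega$ is {\em pluriclosed} if $\partial\overline\partial\omega=0$, {\em balanced} if $d\omega^{n-1}=0$, and {\em strongly Gauduchon} \cite{Pop} if $\partial\omega^{n-1}$ is $\overline\partial$-exact. Imposing two conditions on one metric is usually a local problem. Imposing them on two unrelated metrics is a global one. For instance, a metric that is both balanced and pluriclosed is K\"ahler \cite{AI}, and the two-metric version of this fact is the Fino--Vezzoni conjecture \cite{FV}.

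This article deals with manifolds that carry a {\em Bismut torsion parallel} (BTP) metric, that is, a metric whose Bismut connection has parallel torsion. Vaisman manifolds, Calabi--Eckmann manifolds and compact quotients of complex semisimple Lie groups are examples. A metric is {\em Bismut K\"ahler-like} (BKL) if its Bismut curvature has all the symmetries of a K\"ahler curvature tensor. Settling a conjecture from \cite{AOUV}, Zhao and Zheng (\cite{ZZ1}, \cite[Corollary 1.4]{ZZ}) proved that for a single metric
\begin{equation}\label{eq:BKL}
\text{BKL}\ =\ \text{BTP}\ +\ \text{pluriclosed}.
\end{equation}
Our main result is the two-metric version of \eqref{eq:BKL}: {\em a compact complex manifold admits a BKL metric if and only if it admits a BTP metric and a pluriclosed metric.} It comes with a criterion that can be checked at one point.

Let $(M^n,g)$ be a connected BTP manifold, $n\geq2$. Fix $p\in M$, and let $(\,,)$ be the Hermitian product on $V=T^{1,0}_pM$. By \cite[Proposition 1.5]{ZZ}, the Chern torsion $T$ defines a Lie bracket $[x,y]=T(x,y)$ on $V$. We call this complex Lie algebra $\g$ the {\em torsion algebra}. When $\g$ is solvable, let $\n$ be its nilradical and $\ft=\n^\perp$. We will see in \S\ref{sec:alg} that there is an orthogonal decomposition
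\begin{equation}\label{eq:weights}
\n\cap[\n,\n]^\perp=W_0\oplus W_1\oplus\cdots\oplus W_r,\qquad [z,x]=(z,t_i)\,x\quad\text{for }z\in\ft,\ x\in W_i .
\end{equation}
Here $t_0=0$, the vectors $t_1,\dots,t_r\in\ft$ are distinct and non-zero, and $W_i\neq0$ for $i\geq1$. We allow $W_0=0$ or $r=0$.

\begin{definition}\label{def:cartan}
A BTP metric is of {\bf Cartan type} if $\g$ is solvable and the following hold.
\begin{enumerate}
\item For $1\leq i\leq r$, the space $W_i$ is spanned by one unit vector $x_i$, and $[x_i,W_0]=0$.
\item There is a positive definite Hermitian form $h$ on $\ft$ such that
\begin{equation}\label{eq:cartan}
2\re h(t_i,t_j)=-c_{ij}\,h(t_i,t_i),\qquad 1\leq i\neq j\leq r,
\end{equation}
where $c_{ij}$ is the largest integer $m\geq0$ with $(\ad x_i)^mx_j\neq0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
For a compact BTP manifold $(M^n,g)$, the following are equivalent:
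\begin{enumerate}
\item $M$ admits a pluriclosed metric;
\item $M$ admits a BKL metric;
\item $g$ is of Cartan type.
\end{enumerate}
The BKL metric can be chosen parallel under the Bismut connection of $g$.
\end{theorem}

Simply connected complete BKL manifolds were classified by Barbaro, Pediconi and Tardini \cite{BPT}. By Theorem \ref{thm:main}, their list describes the universal cover of every compact complex manifold that has both a BTP metric and a pluriclosed metric.

The implication $(1)\Rightarrow(2)$ was known for non-balanced BTP threefolds \cite[Corollary 1.19]{ZZ}, where $g$ itself must be BKL. In higher dimensions the metric has to be changed; see Remark \ref{rem:change}. For balanced $g$, the implication amounts to the theorem of Chen and Zheng \cite{CZ1} that the Fino--Vezzoni conjecture holds on balanced BTP manifolds. Related existence results for compact homogeneous spaces can be found in \cite{FGV,Pod}.

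The K\"ahler case of the criterion is particularly simple. We record it as a by-product, noting that it is close to the circle of ideas in \cite{CZ1}.

\begin{proposition}\label{prop:kahler}
A compact BTP manifold admits a K\"ahler metric if and only if its torsion algebra is nilpotent.
\end{proposition}

We turn to strongly Gauduchon metrics. They do not exist on compact non-K\"ahler BKL manifolds \cite{ZZ1} or on compact non-K\"ahler Vaisman manifolds \cite{AO}. This led to the following.

\begin{conjecture}[{\bf Zhao--Zheng} {\cite[Conjecture 1.12]{ZZ}}]\label{conj}
A compact non-balanced BTP manifold admits no strongly Gauduchon metric.
\end{conjecture}

Our second result says exactly when this is true. Let $\fa\subseteq V$ consist of the values at $p$ of those global Bismut parallel $(1,0)$ vector fields that are orthogonal to $[\g,\g]$. For $z\in V$, put $H_z=\ad z+(\ad z)^*$.

\begin{theorem}\label{thm:sG}
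For a compact BTP manifold $(M^n,g)$, the following are equivalent:
\begin{enumerate}
\item $M$ admits a balanced metric;
\item $M$ admits a strongly Gauduchon metric;
\item there is no $z\in\fa$ with $H_z\geq0$ and $H_z\neq0$.
\end{enumerate}
The balanced metric can be chosen of the form $(e^{-H_z}\cdot\,,\cdot)$ with $z\in\fa$.
\end{theorem}

Recall from \cite{ZZ} that a non-balanced BTP threefold has local unitary frames in which the torsion is given by two constants $a_1=T^1_{13}$ and $a_2=T^2_{23}$, with $a_1+a_2>0$.

\begin{corollary}\label{cor:conj}
A compact non-balanced BTP threefold admits a strongly Gauduchon metric if and only if $a_1$ and $a_2$ are real and $a_1a_2<0$. Conjecture \ref{conj} fails in every dimension $n\geq3$, and for $n\geq4$ there are simply connected counterexamples.
\end{corollary}

The counterexamples are elementary torus bundles. What does survive of the conjecture is the following statement, which extends the theorem of Chen and Zheng \cite[Corollary 1.3]{CZ2} that the Fino--Vezzoni conjecture holds on all compact BTP manifolds.

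\begin{corollary}\label{cor:FV}
If a compact BTP manifold admits a pluriclosed metric and a strongly Gauduchon metric, then it admits a K\"ahler metric.
\end{corollary}

Some of the tools are borrowed. The torsion algebra comes from \cite{ZZ} and has been exploited in \cite{CZ1,Wang,WZ}. The reduction to parallel forms is a holonomy version of Belgun's symmetrization \cite{Belgun}, and parallel forms are also the basis of \cite{CZ2}. The convexity argument in \S\ref{sec:sG} is that of Kempf and Ness \cite{KN}. The main new steps are the orthogonal multigrading of $\n$ in \S\ref{sec:alg} and the trace identity in \S\ref{sec:main}. The latter shows that a pluriclosed metric and the Bismut curvature of $g$ symmetrize the same Cartan matrix, which is what allows us to build the BKL metric. No classification of BTP manifolds is used. The method needs a BTP metric to start from, and gives no information about the Fino--Vezzoni conjecture on other manifolds.

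\section{Torsion, curvature and parallel forms}\label{sec:pre}

Let $(M^n,g)$ be a connected BTP manifold, not assumed compact unless we say so. Write $\nabla$, $T^b$ and $R$ for the Bismut connection, its torsion and its curvature. The word {\em parallel} refers to $\nabla$. The product $(\,,)$ is linear in its first argument. We abbreviate $(\ad x)^*$ to $x^*$, so that $(x^*y,v)=(y,[x,v])$.

Let $G\subseteq U(V)$ be the closure of the holonomy group of $\nabla$, and $G^0$ its identity component. Global parallel tensors correspond to $G$-invariant tensors at $p$. A metric is BTP if and only if its Chern torsion is parallel under its Bismut connection \cite[\S2]{ZZ}. So $G$ acts on $\g$ by automorphisms. Consequently, each curvature operator $R_{x\bar u}$ is a derivation of $\g$, preserves every $G^0$-invariant subspace, and kills every $G^0$-fixed vector. We write $R(x,u,y,v)=(R_{x\bar u}y,v)$ for $x,y,u,v\in V$.

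For a skew-symmetric bilinear map $\Psi\colon V\times V\to V$, define
\begin{equation}\label{eq:P}
\begin{split}
P_\Psi(x,y,u,v)={}&(\Psi(x,y),[u,v])+(\Psi(x,v^*y),u)+(\Psi(y,u^*x),v)\\
&-(\Psi(x,u^*y),v)-(\Psi(y,v^*x),u).
\end{split}
\end{equation}
In this notation, \cite[\S2, Theorem 1.1 and Proposition 1.5]{ZZ} give
\begin{align}
T^b(x,y)&=-[x,y],\qquad T^b(x,\bar u)=\overline{x^*u}-u^*x,\label{eq:Tb}\\
R(x,u,y,v)&=R(y,v,x,u),\label{eq:pair}\\
P_T(x,y,u,v)&=R(y,u,x,v)-R(x,u,y,v).\label{eq:bianchi}
\end{align}

For a Hermitian endomorphism $\Phi$ of $V$, put
\[
\Psi_\Phi(x,y)=[\Phi x,y]+[x,\Phi y]-\Phi[x,y].
\]
Note that $\Psi_{\mathrm{Id}}=T$. If $\Phi$ is $G$-invariant, it defines a parallel real $(1,1)$-form $\omega_\Phi$ by $\omega_\Phi(x,\bar u)=\ii(\Phi x,u)$. When $\Phi>0$, we denote the corresponding metric by $g_\Phi$.

\begin{lemma}\label{lem:formulas}
The exterior derivative of a parallel form is parallel. If $\Phi$ is Hermitian and $G$-invariant, and $\Psi=\Psi_\Phi$, then
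\begin{equation}\label{eq:ddbar}
\partial\omega_\Phi(x,y,\bar u)=\ii\,(\Psi(x,y),u),\qquad
\ii\,\overline\partial\partial\omega_\Phi(x,y,\bar u,\bar v)=P_\Psi(x,y,u,v).
\end{equation}
If moreover $\Phi>0$, then $g_\Phi$ has Chern torsion $\widehat T=\Phi^{-1}\Psi$. It is BTP provided that, for every $x\in V$, the operator
\[
\Lambda_x=\ad x-\Phi^{-1}\ad(\Phi x)
\]
and its $g_\Phi$-adjoint are derivations of $\widehat T$.
\end{lemma}

\begin{proof}
For a parallel $k$-form $\beta$ we have
\begin{equation}\label{eq:d}
d\beta(\xi_0,\dots,\xi_k)=-\sum_{i<j}(-1)^{i+j}\beta\big(T^b(\xi_i,\xi_j),\xi_0,\dots,\widehat{\xi_i},\dots,\widehat{\xi_j},\dots,\xi_k\big),
\end{equation}
so $d\beta$ is parallel. By \eqref{eq:Tb}, this gives
\[
d\omega_\Phi(x,y,\bar u)=\ii\,\{-(\Phi[x,y],u)+(\Phi y,x^*u)-(\Phi x,y^*u)\},
\]
which is the first formula in \eqref{eq:ddbar}. For the second, apply \eqref{eq:d} to $\beta=\partial\omega_\Phi$ and the vectors $x,y,\bar u,\bar v$. The term containing $T^b(x,y)$ vanishes by type, and the other five add up to $-\ii P_\Psi(x,y,u,v)$.

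On $(1,0)$ vector fields, the Chern connection of $g$ is $\nabla^c_XY=\nabla_XY+T(X,Y)$. Hence the Chern connection of $g_\Phi$ is
\[
\Phi^{-1}\nabla^c_X(\Phi Y)=\nabla_XY+\Phi^{-1}T(X,\Phi Y),
\]
and its torsion is $\Phi^{-1}\Psi$. Subtracting this torsion, we find that the Bismut connection of $g_\Phi$ satisfies $\widehat\nabla_X=\nabla_X+\Lambda_X$. Both $\nabla$ and $\widehat\nabla$ preserve $g_\Phi$, so $\nabla_{\overline X}-\widehat\nabla_{\overline X}$ is the $g_\Phi$-adjoint of $\Lambda_X$. As $\nabla\widehat T=0$, the hypothesis gives $\widehat\nabla\widehat T=0$.
\end{proof}

\begin{lemma}\label{lem:average}
If $M$ is compact and admits a pluriclosed (respectively, K\"ahler) metric, then it admits one of the form $g_\Phi$.
\end{lemma}

\begin{proof}
Let $\mu$ be the $L^2$-orthogonal projection onto the finite-dimensional space of parallel forms. It preserves bidegree and reality. The space of parallel forms is stable under $d$ and the Hodge star, hence under $d^*$. So $\mu$ commutes with $d$, and therefore with $\partial$ and $\overline\partial$.

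Let $\tau_q$ be parallel transport from $q$ to $p$ along any path. By pairing both sides with parallel forms, we see that
\[
\mu(\alpha)_p=\frac1{\operatorname{vol}(M)}\int_M\Big(\int_G a\cdot\tau_q\alpha_q\,da\Big)dV(q),
\]
where $da$ is the Haar probability measure. The inner integral does not depend on the path. Thus $\mu$ takes positive $(1,1)$-forms to positive $(1,1)$-forms. Now apply $\mu$ to the K\"ahler form of the given metric.
\end{proof}

Define $\chi\in V$ by $(x,\chi)=-\tr\ad x$. This is the vector dual to Gauduchon's torsion $1$-form. It is fixed by $G$ and orthogonal to $[\g,\g]$, so $\chi\in\fa$. For any unitary basis $\{e_k\}$ of $V$ we have $\sum_ke_k^*e_k=\chi$.

\begin{lemma}\label{lem:fixed}
Let $z,z'\in V$ be fixed by $G^0$.
\begin{enumerate}
\item $P_T(z,y,u,v)=0$ for all $y,u,v\in V$.
\item If $[z,\chi]=0$, then $z\perp[\g,\g]$.
\item If $z,z'\perp[\g,\g]$, then $[z,z']=0$ and $z^*$ commutes with $\ad z'$. In particular, $\ad z$ is normal.
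\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:pair} and \eqref{eq:bianchi}. Taking a trace, and using that $\ad z$ and $z^*$ have the same Hilbert--Schmidt norm, we get
\[
0=\sum_kP_T(z,e_k,z,e_k)=2\re\,([z,\chi],z)-\sum_k|e_k^*z|^2 .
\]
Since $z\perp[\g,\g]$ means that $u^*z=0$ for all $u$, this proves (2).

If $z\perp[\g,\g]$, then (1) reads $(y,\,z^*[u,v]+[v,z^*u]-[u,z^*v])=0$. So $z^*$ is a derivation. Since $z^*z'=0$, it commutes with $\ad z'$. In particular $\ad z$ is normal, and therefore $|[z,z']|=|z^*z'|=0$.
\end{proof}

\section{Properties of the torsion algebra}\label{sec:alg}

We first show that a pluriclosed metric rules out any semisimple part.

\begin{lemma}\label{lem:levi}
Let $\fr$ be the radical of $\g$. Then $S=\fr^\perp$ is a subalgebra.
\end{lemma}

\begin{proof}
Both $\fr$ and $S$ are $G$-invariant. For $x\in S$ and $y\in\fr$ we have $y^*x=0$ and $R(y,x,x,y)=0$. So \eqref{eq:pair} and \eqref{eq:bianchi} give
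\[
|[x,y]|^2-|x^*y|^2+2\re\,(y^*y,x^*x)=-R(y,y,x,x).
\]
Sum this over unitary bases $\{u_a\}$ of $S$ and $\{y_b\}$ of $\fr$. Derivations of the semisimple algebra $\g/\fr$ are traceless. Applied to $R_{y\bar y}$, this shows that the right hand side sums to zero. Applied to the inner derivations, it shows that $\sum_au_a^*u_a=0$. Finally, if $\pi$ is the orthogonal projection onto $\fr$, then
\[
\sum_b|x^*y_b|^2=|\pi\circ\ad x|^2=\sum_b|[x,y_b]|^2+\sum_a|\pi[x,u_a]|^2 .
\]
We are left with $\sum_{a,a'}|\pi[u_a,u_{a'}]|^2=0$.
\end{proof}

\begin{proposition}\label{prop:solvable}
If some parallel metric $g_\Phi$ is pluriclosed, then $\g$ is solvable.
\end{proposition}

\begin{proof}
Suppose that $S\neq0$. By Lemma \ref{lem:levi}, $S$ is a semisimple subalgebra, of dimension $m\geq3$. Since $\fr$ is an ideal, $x^*S\subseteq S$ for all $x$. By \eqref{eq:Tb}, the parallel distribution $S\oplus\overline S$ is closed under $T^b$, so it is integrable. Let $L$ be its leaf through $p$, an immersed complex submanifold. The connection $\nabla$ restricts to a Hermitian connection on $L$ with parallel skew-symmetric torsion. Thus $(L,g|_L)$ is BTP, with torsion algebra $S$.

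The algebra $S$ is unimodular and equals $[S,S]$. So Lemma \ref{lem:fixed}(2), applied to $L$, shows that $L$ has no non-zero parallel vector field. Let $\sigma=\omega_\Phi|_L$. The $1$-form $*\,d\sigma^{m-1}$ on $L$ is parallel, hence zero. Therefore $\partial\sigma$ is primitive, and since $\partial\overline\partial\sigma=0$,
\[
0=\partial\overline\partial\sigma^{m-1}=(m-1)(m-2)\,\partial\sigma\wedge\overline\partial\sigma\wedge\sigma^{m-3}.
\]
The pointwise Hodge--Riemann relations give $\partial\sigma=0$. By \eqref{eq:ddbar} on $L$, the positive definite endomorphism of $S$ that represents $\sigma$ is a derivation. This is impossible, because derivations of $S$ are traceless.
\end{proof}

For the rest of this section, $\g$ is solvable. By Lie's theorem, $\ad\g$ can be put in triangular form. Its diagonal entries form a finite set of linear functionals, which vanish on $[\g,\g]$ and whose common kernel is $\n$. The group $G$ permutes these functionals, so $G^0$ fixes each of them. Their dual vectors span $\ft$. Hence $\ft$ is fixed pointwise by $G^0$ and is orthogonal to $[\g,\g]$.

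By Lemma \ref{lem:fixed}(3), $\ft$ is abelian and acts by commuting normal operators. These preserve $\n$ and $[\n,\n]$, which gives the decomposition \eqref{eq:weights}. Each $W_i$ is $G^0$-invariant. The full group $G$ preserves $W_0$ and permutes the pairs $(W_i,t_i)$ for $i\geq1$.

Let $\ve_0,\dots,\ve_r$ be the standard basis of $\mathbb Z^{r+1}$. For a non-zero $\gamma=\sum\gamma_i\ve_i$ with all $\gamma_i\geq0$, let $\n_\gamma$ be the span of the brackets $[y_1,[y_2,\dots,[y_{k-1},y_k]\dots]]$ of length $k=|\gamma|=\sum\gamma_i$ in which $\gamma_i$ of the entries lie in $W_i$. Thus $\n_{\ve_i}=W_i$. For all other $\gamma$, including $\gamma=0$, put $\n_\gamma=0$. These subspaces are $G^0$-invariant. They span $\n$ since $\n$ is nilpotent, and $[\n_\gamma,\n_\delta]\subseteq\n_{\gamma+\delta}$. An element $z\in\ft$ acts on $\n_\gamma$ by the scalar $(z,t_\gamma)$, where $t_\gamma=\sum\gamma_it_i$.

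For $u\in\n$, let $u^\dagger$ be the adjoint of $\ad u\colon\n\to\n$. Pairing with $\ft$ shows that
\begin{equation}\label{eq:dagger}
u^*y=u^\dagger y-(y,u)\,t_\gamma,\qquad u\in\n_\gamma,\ y\in\n .
\end{equation}
Also, $u^\dagger W_i=0$ for every $u\in\n$ and every $i$, because $W_i\perp[\n,\n]$.

\begin{proposition}\label{prop:grading}
For $u\in W_j$ we have $u^\dagger\n_\gamma\subseteq\n_{\gamma-\ve_j}$. The spaces $\n_\gamma$ are mutually orthogonal.
\end{proposition}

\begin{proof}
We prove the first claim by induction on $|\gamma|$. The case $|\gamma|=1$ was just noted. Let $x\in W_i$, $u\in W_j$ and $y\in\n_\gamma$. By \eqref{eq:dagger}, the vectors $x^*u$, $u^*x$ and $y^*u$ lie in $\ft$. Substituting \eqref{eq:dagger} into \eqref{eq:bianchi} and letting $v$ range over $\n$, we obtain
\begin{equation}\label{eq:comm}
u^\dagger[x,y]=[x,u^\dagger y]-R_{x\bar u}y+R_{y\bar u}x-2\re\,(t_i,t_\gamma)\,\{(x,u)y-(y,u)x\}.
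\end{equation}
The first term on the right lies in $\n_{\gamma+\ve_i-\ve_j}$ by induction.

If $i\neq j$, then $u$ is orthogonal to the invariant subspace $W_i$. So $(x,u)=0$, and $R_{x\bar u}=0$ by \eqref{eq:pair}. If $i=j$, then $y$ and $R_{x\bar u}y$ lie in $\n_\gamma=\n_{\gamma+\ve_i-\ve_j}$.

Similarly, if $\gamma\neq\ve_j$, then $\n_\gamma$ is either another $W_l$ or a subspace of $[\n,\n]$. So $u\perp\n_\gamma$, and both $(y,u)$ and $R_{y\bar u}$ vanish. If $\gamma=\ve_j$, then $x$ and $R_{y\bar u}x$ lie in $W_i=\n_{\gamma+\ve_i-\ve_j}$.

Thus every term of \eqref{eq:comm} lies in $\n_{\gamma+\ve_i-\ve_j}$, which completes the induction.

For the second claim, let $\gamma\neq\delta$ with $|\gamma|\leq|\delta|$, and induct on $|\delta|$. The case $|\delta|=1$ is clear. Otherwise $\n_\delta$ is spanned by brackets $[u,v]$ with $u\in W_j$ and $v\in\n_{\delta-\ve_j}$. For $y\in\n_\gamma$ we get $(y,[u,v])=(u^\dagger y,v)=0$, by the first claim and the induction hypothesis.
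\end{proof}

We can now define endomorphisms $D_0,\dots,D_r$ of $V$ by $D_i=0$ on $\ft$ and $D_i=\gamma_i\,\mathrm{Id}$ on $\n_\gamma$. They are commuting Hermitian derivations of $\g$, and $D_0$ is $G$-invariant. For $z\in\ft$ and $u,y\in\n$,
\begin{equation}\label{eq:D}
\ad z=\sum_{i=1}^r(z,t_i)D_i,\qquad u^*y=u^\dagger y-\sum_{i=1}^r(D_iy,u)\,t_i .
\end{equation}

\begin{proof}[{\bf Proof of Proposition \ref{prop:kahler}}]
By Lemmas \ref{lem:formulas} and \ref{lem:average}, $M$ admits a K\"ahler metric if and only if $\g$ has a $G$-invariant positive definite Hermitian derivation. The eigenspaces of such a derivation grade $\g$ by positive numbers, so $\g$ is nilpotent. Conversely, if $\g$ is nilpotent, then $\ft=0$ and $r=0$, and $D_0$ is such a derivation.
\end{proof}

\section{Pluriclosed metrics and proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with two lemmas, in which $\g$ is solvable. For a real symmetric $r\times r$ matrix $a$, set
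\[
\cD_a(x,y,u,v)=\sum_{i,j=1}^ra_{ij}\,\{(D_ix,u)(D_jy,v)-(D_ix,v)(D_jy,u)\},
\]
and put $a_{i0}=0$. Call a Hermitian endomorphism $\Phi$ {\em graded} if it preserves $\ft$ and each $\n_\gamma$. For $\Psi=\Psi_\Phi$ and arguments in $\n$, let $P^\dagger_\Psi$ be the expression \eqref{eq:P} with $\dagger$ in place of $*$.

\begin{lemma}\label{lem:split}
Let $\Phi$ be graded, $\Psi=\Psi_\Phi$, and $b_{ij}=2\re\,(\Phi t_i,t_j)$. Then $P_\Psi(z,\cdot,\cdot,\cdot)=0$ for $z\in\ft$, and
\[
P_\Psi=P^\dagger_\Psi+\cD_b\quad\text{on }\n .
\]
\end{lemma}

\begin{proof}
Since $\Phi$ commutes with $\ad z$, we have $\Psi(z,\cdot)=\ad(\Phi z)$. As $u^*\ft=0$ for all $u$, it follows that $P_\Psi(z,y,u,v)=P_T(\Phi z,y,u,v)$. This vanishes by Lemma \ref{lem:fixed}(1).

By \eqref{eq:D}, $\Psi(x,t_j)=-\sum_i(\Phi t_j,t_i)D_ix$. Hence for $x,y,u,v\in\n$,
\[
(\Psi(x,v^*y),u)=(\Psi(x,v^\dagger y),u)+\sum_{i,j}(\Phi t_j,t_i)(D_ix,u)(D_jy,v).
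\]
Adding the four terms of this kind in \eqref{eq:P} gives the formula.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $\Phi$ be graded and $\Psi=\Psi_\Phi$. Fix $1\leq i\leq r$ and $0\leq j\leq r$, and put $U=\bigoplus_{m\geq0}\n_{\ve_j+m\ve_i}$. If $P^\dagger_\Psi=-\cD_a$ on $W_i+U$, then
\begin{equation}\label{eq:trace}
\sum_{m\geq0}(a_{ij}+m\,a_{ii})\dim\n_{\ve_j+m\ve_i}=\delta_{ij}\,a_{ii}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a unit vector $x\in W_i$ and write $\Psi_x=\Psi(x,\cdot)$. Let $y\in\n_{\ve_j+m\ve_i}$ be a unit vector. By Proposition \ref{prop:grading}, $x^\dagger x=y^\dagger y=y^\dagger x=0$. So the hypothesis, evaluated at $(x,y,x,y)$, becomes
\begin{equation}\label{eq:string}
\big((x^\dagger\Psi_x-\Psi_xx^\dagger)y,\,y\big)=-(a_{ij}+m\,a_{ii})+a_{ii}\,|(x,y)|^2 .
\end{equation}
Both $\Psi_x$ and $x^\dagger$ preserve $U$, so their commutator has trace zero on $U$. Summing \eqref{eq:string} over a unitary basis of $U$ adapted to the grading gives \eqref{eq:trace}.
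\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
The implication $(2)\Rightarrow(1)$ is contained in \eqref{eq:BKL}.

\smallskip
\noindent $(1)\Rightarrow(3)$. By Lemmas \ref{lem:formulas} and \ref{lem:average}, there is a $G$-invariant $\Phi>0$ with $P_{\Psi_\Phi}=0$. By Proposition \ref{prop:solvable}, $\g$ is solvable. From here on we use only the equation $P_{\Psi_\Phi}=0$. It is linear in $\Phi$ and invariant under unitary automorphisms of $\g$. So we may average $\Phi$ over the compact torus $\{\exp(\ii\sum s_iD_i): s_i\in\mathbb R\}$, after which $\Phi$ is graded and still positive.

Let $h=(\Phi\,\cdot\,,\cdot)$ on $\ft$ and $b_{ij}=2\re h(t_i,t_j)$. By Lemma \ref{lem:split}, $P^\dagger_{\Psi_\Phi}=-\cD_b$ on $\n$. So \eqref{eq:trace} holds with $a=b$. Fix $i\geq1$, and note that $b_{ii}>0$.

For $j=i$, we get $\sum_{k\geq1}k\dim\n_{k\ve_i}=1$. Hence $\dim W_i=1$.

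For $j=0$, we get $\sum_m m\dim\n_{\ve_0+m\ve_i}=0$. Hence $[x_i,W_0]=0$.

For $j\neq0,i$, the space $\n_{\ve_j+m\ve_i}$ is spanned by $(\ad x_i)^mx_j$. So \eqref{eq:trace} reads $\sum_{m=0}^{c_{ij}}(b_{ij}+m\,b_{ii})=0$, that is,
\begin{equation}\label{eq:b}
2b_{ij}=-c_{ij}\,b_{ii}.
\end{equation}
This is \eqref{eq:cartan}, so $g$ is of Cartan type.

\smallskip
\noindent $(3)\Rightarrow(2)$. The group $G$ permutes the $t_i$ compatibly with the integers $c_{ij}$. So after averaging we may assume that $h$ is $G$-invariant. Put $b_{ij}=2\re h(t_i,t_j)$, so that \eqref{eq:b} holds.

Join two indices $i,j\in\{1,\dots,r\}$ by an edge when $[x_i,x_j]\neq0$, or equivalently when $c_{ij}>0$. For a connected component $C$ of this graph, let $\n^C$ be the subalgebra generated by the $x_i$ with $i\in C$. Let $\n^0$ be the subalgebra generated by $W_0$. These subalgebras commute with one another, since their generators do. By Proposition \ref{prop:grading},
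\[
\n=\n^0\oplus\n',\qquad \n'=\bigoplus_C\n^C
\]
is an orthogonal direct sum of ideals of $\g$. Moreover, $[\ft,\n^0]=0$.

\smallskip
{\em Step 1. The curvature of $g$ symmetrizes the same Cartan matrix.} The derivation $R_{x\bar u}$ preserves each line $W_j$, $j\geq1$. So it acts on $\n'$ as $\sum_jR(x,u,x_j,x_j)D_j$. Using \eqref{eq:pair} and the same remark for $R_{x_j\bar x_j}$, we get
\[
R(x,u,y,v)=\sum_{i,j}\rho_{ij}(D_ix,u)(D_jy,v)\quad\text{on }\n',
\]
where $\rho_{ij}=R(x_i,x_i,x_j,x_j)$ is real and symmetric. Thus $P_T=-\cD_\rho$ on $\n'$, by \eqref{eq:bianchi}. Lemma \ref{lem:split} with $\Phi=\mathrm{Id}$ now gives
\begin{equation}\label{eq:k}
P^\dagger_T=-\cD_k\quad\text{on }\n',\qquad k_{ij}=\rho_{ij}+2\re\,(t_i,t_j).
\end{equation}
For $1\leq i\neq j\leq r$, apply \eqref{eq:string} with $m=0$, and then \eqref{eq:trace}, to $\Phi=\mathrm{Id}$ and $a=k$. This yields
\[
k_{ij}=-|[x_i,x_j]|^2,\qquad 2k_{ij}=-c_{ij}\,k_{ii}.
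\]
Compare this with \eqref{eq:b}. If $i$ and $j$ are not joined, then $b_{ij}=k_{ij}=0$. If they are joined, then $b_{ij}$ and $k_{ij}$ are negative, and
\[
\frac{b_{ii}}{k_{ii}}=\frac{b_{ij}}{k_{ij}}=\frac{b_{jj}}{k_{jj}}>0 .
\]
So for each component $C$ with more than one vertex, there is a constant $\lambda_C>0$ such that $b_{ij}=\lambda_Ck_{ij}$ for all $i,j\in C$. If $C$ is a single vertex, put $\lambda_C=1$.

Define a positive graded endomorphism $\Phi$ by
\begin{equation}\label{eq:Phi}
(\Phi\,\cdot\,,\cdot)=h\ \text{ on }\ft,\qquad \Phi=\lambda_C\,\mathrm{Id}\ \text{ on }\n^C,\qquad \Phi=D_0\ \text{ on }\n^0 .
\end{equation}
For any edge $\{i,j\}$ of $C$ we have $\lambda_C=-b_{ij}/|[x_i,x_j]|^2$. Hence $\Phi$ is $G$-invariant, and it defines a parallel metric $g_\Phi$ on $M$. Write $\Psi=\Psi_\Phi$. Then $\Psi=\lambda_CT$ on $\n^C$, and $\Psi(\n^C,\n^{C'})=0$ for $C\neq C'$. Since $D_0$ is a derivation, $\Psi(\n^0,V)=0$. All values of $\Psi$ lie in $\n'$.

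\smallskip
{\em Step 2. The metric $g_\Phi$ is pluriclosed.} The form $\partial\overline\partial\omega_\Phi$ is parallel, so it suffices to show that $P_\Psi=0$ at $p$. The algebra $\g$ is the orthogonal direct sum of the ideals $\n^0$ and $\ft\oplus\n'$, and $\Psi$ lives on the second one. So $P_\Psi$ vanishes when one of its arguments lies in $\n^0$. By Lemma \ref{lem:split}, it vanishes when the first argument lies in $\ft$. The same is then true for any argument, because $P_\Psi$ represents a real $(2,2)$-form by \eqref{eq:ddbar}.

It remains to consider arguments in $\n'$. Denote by $x_C$ the component of $x$ in $\n^C$. By \eqref{eq:k},
\[
P^\dagger_\Psi(x,y,u,v)=\sum_C\lambda_C\,P^\dagger_T(x_C,y_C,u_C,v_C)=-\cD_{k'}(x,y,u,v),
\]
where $k'_{ij}=\lambda_Ck_{ij}$ if $i$ and $j$ lie in the same component $C$, and $k'_{ij}=0$ otherwise. So $P_\Psi=\cD_{b-k'}$ on $\n'$, by Lemma \ref{lem:split}. By Step 1, the only entries of $b-k'$ that can be non-zero are the diagonal entries at isolated vertices $i$. For such an $i$, the operator $D_i$ has rank one, so $(D_ix,u)(D_iy,v)=(D_ix,v)(D_iy,u)$. Hence $P_\Psi=0$.

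\smallskip
{\em Step 3. The metric $g_\Phi$ is BTP.} We check the condition of Lemma \ref{lem:formulas} on each summand of $V$.

If $x\in\n^C$, then $\ad x$ takes values in $\n^C$, so $\Lambda_x=0$.

If $z\in\ft$, then
\[
\Lambda_z=\sum_C\sum_{i\in C}\big(z-\lambda_C^{-1}\Phi z,\ t_i\big)D_i .
\]
Each $D_i$ is a Hermitian derivation of $\g$ that commutes with $\Phi$. So it is $g_\Phi$-self-adjoint and is a derivation of $\widehat T=\Phi^{-1}\Psi$. Hence $\Lambda_z$ and its adjoint are derivations of $\widehat T$.

If $x\in\n^0$, then $\Lambda_x$ and its adjoint preserve $\n^0$ and kill $\ft\oplus\n'$. Any such operator is a derivation of $\widehat T$, since $\widehat T(\n^0,V)=0$ and $\widehat T$ takes values in $\n'$.

Thus $g_\Phi$ is pluriclosed and BTP. By \eqref{eq:BKL} it is BKL, and the theorem is proved.
\end{proof}

\begin{remark}\label{rem:change}
Consider a nilmanifold with a unitary left-invariant coframe satisfying
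\[
d\varphi_1=d\varphi_2=0,\qquad d\varphi_3=\varphi_1\wedge\overline\varphi_1+\varphi_2\wedge\overline\varphi_2,\qquad d\varphi_4=\varphi_2\wedge\overline\varphi_2 .
\]
By \cite[Proposition 1.10]{ZZ}, this metric is BTP, and is neither balanced nor BKL. The metric for which $\varphi_1,\varphi_2,\varphi_3-\varphi_4,\varphi_4$ is unitary is BKL. So already for $n=4$, a non-balanced metric of Cartan type need not be pluriclosed.
\end{remark}

\section{Strongly Gauduchon metrics and proof of Theorem \ref{thm:sG}}\label{sec:sG}

Let $\fk\subseteq\g$ be the subalgebra of $G$-fixed vectors, so that $\fa=\fk\cap[\g,\g]^\perp$. Each $z\in\fk$ gives a parallel $(1,0)$-form $\alpha_z=(\,\cdot\,,z)$. The forms $\beta_z=\ii(\alpha_z-\overline{\alpha_z})$ are exactly the real parallel $1$-forms. By \eqref{eq:Tb} and \eqref{eq:d},
\[
d\alpha_z(x,y)=-([x,y],z),\qquad d\alpha_z(x,\bar u)=(z^*x,u).
\]
Therefore
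\begin{equation}\label{eq:dbeta}
(d\beta_z)^{1,1}=\omega_{H_z}\ \text{ for }z\in\fk,\qquad d\beta_z=\omega_{H_z}\ \text{ for }z\in\fa .
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{thm:sG}}]
Clearly $(1)\Rightarrow(2)$.

\smallskip
\noindent $(2)\Rightarrow(3)$. This is the standard obstruction \cite{Pop}. Let $\sigma$ be the K\"ahler form of a metric with $\partial\sigma^{n-1}=\overline\partial\Gamma$, where $\Gamma$ has type $(n,n-2)$. Then $\Omega=\sigma^{n-1}-\Gamma-\overline\Gamma$ is closed. For $z\in\fa$, \eqref{eq:dbeta} gives
\[
\int_M\omega_{H_z}\wedge\sigma^{n-1}=\int_Md\beta_z\wedge\Omega=0 .
\]
So $H_z\geq0$ forces $H_z=0$.

\smallskip
\noindent $(3)\Rightarrow(1)$. By (3), every non-zero element of the real vector space $\{H_z:z\in\fa\}$ has a positive eigenvalue. Hence the function $H\mapsto\tr e^H$ is proper on this space, and it attains its minimum at some $H_{z_0}$. Let $\Phi=e^{-H_{z_0}}$, which is positive and $G$-invariant. Differentiating at the minimum, we get
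\begin{equation}\label{eq:critical}
\tr(\Phi^{-1}H_z)=0
\end{equation}
for all $z\in\fa$.

We claim that \eqref{eq:critical} holds for all $z\in\fk$. The operator $\ad\chi$ preserves $\fk$, and is normal by Lemma \ref{lem:fixed}(3). Its kernel in $\fk$ lies in $\fa$ by Lemma \ref{lem:fixed}(2). So $\fk=\fa+[\chi,\fk]$. Again by Lemma \ref{lem:fixed}(3), $\ad\chi$ commutes with $H_{z_0}$, and hence with $\Phi$. For $z=[\chi,w]$ we therefore have
\[
\tr(\Phi^{-1}H_z)=2\re\tr\big(\Phi^{-1}(\ad\chi\,\ad w-\ad w\,\ad\chi)\big)=0,
\]
which proves the claim.

By \eqref{eq:dbeta}, the claim says that $d\beta\wedge\omega_\Phi^{n-1}=0$ for every real parallel $1$-form $\beta$. By Stokes' theorem, $\int_M\beta\wedge d\omega_\Phi^{n-1}=0$. Since $d\omega_\Phi^{n-1}$ is parallel, we may take $\beta=*\,d\omega_\Phi^{n-1}$. This gives $d\omega_\Phi^{n-1}=0$, so $g_\Phi$ is balanced.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:FV}}]
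By Theorem \ref{thm:main}, we may replace $g$ by a BKL metric. Then $P_T=0$. The trace computed in the proof of Lemma \ref{lem:fixed} now applies to every $x\in V$, and gives
\[
(H_{-\chi}x,x)=2\re\,([x,\chi],x)=\sum_k|e_k^*x|^2\geq0 .
\]
By Theorem \ref{thm:sG}, $H_{-\chi}=0$. So $e_k^*=0$ for all $k$, which means that $T=0$.
\end{proof}

\section{Non-balanced BTP threefolds and examples}

\begin{proof}[{\bf Proof of Corollary \ref{cor:conj}}]
Let $(M^3,g)$ be a compact non-balanced BTP threefold. By \cite[Propositions 1.7 and 4.4]{ZZ}, $V$ has a unitary basis with $e_3=\chi/|\chi|$ and
\[
[e_1,e_2]=0,\qquad [e_1,e_3]=a_1e_1,\qquad [e_2,e_3]=a_2e_2 .
\]
We have $e_3\in\fa$, and for $\zeta\in\mathbb C$,
\[
H_{-\zeta e_3}=2\operatorname{diag}\big(\re(\zeta a_1),\,\re(\zeta a_2),\,0\big).
\]
Suppose that $a_1,a_2$ are real and $a_1a_2<0$. Then $[\g,\g]=e_3^\perp$, so $\fa=\mathbb Ce_3$. Every non-zero $H_z$ with $z\in\fa$ is indefinite, and Theorem \ref{thm:sG} gives a balanced metric.

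In all other cases, $a_1$ and $a_2$ are not negative multiples of each other, because their sum is real and positive. So there is a $\zeta$ for which $\re(\zeta a_1)$ and $\re(\zeta a_2)$ are non-negative and not both zero. By Theorem \ref{thm:sG}, $M$ has no strongly Gauduchon metric.

For the counterexamples, let $\Sigma_1,\dots,\Sigma_{n-1}$ be compact Riemann surfaces with area forms $\omega_i=\ii\,\varphi_i\wedge\overline\varphi_i$, total areas $A_i$, and structure equations $d\varphi_i=-\psi_i\wedge\varphi_i$. Choose Gaussian integers $d_1,\dots,d_{n-1}$. Let $M$ be a principal $T^2$-bundle over $\prod\Sigma_i$ with a complex-valued connection form $\varphi_n$ satisfying
\[
d\varphi_n=\sum_i\frac{d_i}{A_i}\,\omega_i=-\sum_i\overline{a}_i\,\varphi_i\wedge\overline\varphi_i,\qquad a_i=\frac{\ii\ \overline{d}_i}{A_i}.
\]
Declaring $\varphi_1,\dots,\varphi_n$ to be a unitary $(1,0)$ coframe makes $M$ a Hermitian manifold.

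Consider the Hermitian connection whose matrix is diagonal, with entries $\psi_i+a_i\varphi_n-\overline a_i\overline\varphi_n$ for $i<n$, and $0$ in the last place. Its torsion forms are $(a_i\varphi_n-\overline a_i\overline\varphi_n)\wedge\varphi_i$ and $d\varphi_n$. This is the skew-symmetric tensor \eqref{eq:Tb} for the bracket $[e_i,e_n]=a_ie_i$, so the connection is the Bismut connection. The $a_i$ are constant and the connection matrix acts by derivations of this bracket. Hence the metric is BTP. It is balanced if and only if $\sum d_i/A_i=0$.

Multiplying the $\omega_i$ by positive constants changes neither $\varphi_n$ nor the complex structure. So if $\sum d_i=0$ and $d_1\neq0$, then $M$ carries a balanced metric, obtained by making all the areas equal, and a non-balanced BTP metric, obtained by then changing $A_1$.

For $n=3$, take $(d_1,d_2)=(1,-1)$. For $n=4$, take $\Sigma_i=\mathbb{CP}^1$ and $(d_1,d_2,d_3)=(1,\ii,-1-\ii)$. These $d_i$ generate $\mathbb Z[\ii]=\pi_1(T^2)$, so $M$ is simply connected by the homotopy sequence of the bundle. For $n>4$, take the product of this fourfold with $\mathbb{CP}^{n-4}$.
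\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} B. Alexandrov and S. Ivanov, {\em Vanishing theorems on Hermitian manifolds}, Differential Geom. Appl. {\bf 14} (2001), 251--265.

\bibitem{AOUV} D. Angella, A. Otal, L. Ugarte and R. Villacampa, {\em On Gauduchon connections with K\"ahler-like curvature}, Comm. Anal. Geom. {\bf 30} (2022), 961--1006.

\bibitem{AO} D. Angella and A. Otiman, {\em A note on compatibility of special Hermitian structures}, arXiv preprint, 2023.

\bibitem{BPT} G. Barbaro, F. Pediconi and N. Tardini, {\em Pluriclosed manifolds with parallel Bismut torsion}, arXiv preprint, 2024.

\bibitem{Belgun} F. Belgun, {\em On the metric structure of non-K\"ahler complex surfaces}, Math. Ann. {\bf 317} (2000), 1--40.

\bibitem{CZ1} S. Chen and F. Zheng, {\em The Fino--Vezzoni conjecture on balanced Bismut torsion-parallel manifolds}, arXiv:2608.13887.

\bibitem{CZ2} S. Chen and F. Zheng, {\em Hermitian connections with parallel torsion and the Fino--Vezzoni conjecture}, arXiv:2609.27809.

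\bibitem{FGV} A. Fino, G. Grantcharov and L. Vezzoni, {\em Astheno-K\"ahler and balanced structures on fibrations}, Int. Math. Res. Not. (2019), 7093--7117.

\bibitem{FV} A. Fino and L. Vezzoni, {\em Special Hermitian metrics on compact solvmanifolds}, J. Geom. Phys. {\bf 91} (2015), 40--53.

\bibitem{KN} G. Kempf and L. Ness, {\em The length of vectors in representation spaces}, Lecture Notes in Math. {\bf 732}, Springer, 1979, 233--243.

\bibitem{Pod} F. Podest\`a, {\em Homogeneous Hermitian manifolds and special metrics}, Transform. Groups {\bf 23} (2018), 1129--1147.

\bibitem{Pop} D. Popovici, {\em Deformation limits of projective manifolds: Hodge numbers and strongly Gauduchon metrics}, Invent. Math. {\bf 194} (2013), 515--534.

\bibitem{Wang} H. Wang, {\em Bismut-torsion-parallel Hermitian manifolds with constant Chern holomorphic sectional curvature}, arXiv:2608.13386.

\bibitem{WZ} Q. Wang and F. Zheng, {\em Balanced Bismut torsion-parallel manifold with constant holomorphic sectional curvature}, arXiv:2609.26089.

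\bibitem{ZZ1} Q. Zhao and F. Zheng, {\em Strominger connection and pluriclosed metrics}, J. Reine Angew. Math. {\bf 796} (2023), 245--267.

\bibitem{ZZ} Q. Zhao and F. Zheng, {\em Curvature characterization of Hermitian manifolds with Bismut parallel torsion}, arXiv preprint, July 2024.

\end{thebibliography}

\end{document}
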